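# Chiral Poincaré duality from the leading operator product coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Malikov–Schechtman duality theorem for the cohomology of the chiral de Rham complex. In conformal weight $i$ the pairing is $\int u_{(2i-1)}v$. It is canonical and symmetric by the vertex algebra axioms. It is nondegenerate by Serre duality for vector bundles, because the matrix $\big((k+l-1)!\big)_{k,l\ge1}$ is positive definite. The contravariant form of Malikov and Schechtman is recovered as a corollary.

## 1. Introduction

Let $X$ be a smooth complete variety of dimension $n$ over $\mathbb C$, and let
$$V=\Omega_X^{ch}=\bigoplus_{p\in\mathbb Z,\ i\ge0}V_i^p$$
be its chiral de Rham complex [MSV]. This is a sheaf of conformal vertex superalgebras, graded by fermion number $p$ and conformal weight $i$. Its weight-zero part $V_0$ is the algebra $\Omega$ of differential forms.

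The cup product, with the Koszul sign rule, makes $H=H^*(X,V)$ a conformal vertex superalgebra in which $H^q(X,V_i^p)$ has parity $p+q$. Put $H_i=H^*(X,V_i)$, and write $|u|$ for the parity of $u$. Let $\int:H\to\mathbb C$ be the usual trace on $H^n(X,\Omega^n)$, extended by zero on all other components.

**Theorem.** *Define a bilinear form on $H$ by declaring different weights orthogonal and setting*
$$(u,v)=\int u_{(2i-1)}v\qquad(u,v\in H_i).\tag{1}$$
*This canonical form is supersymmetric and nondegenerate. It identifies*
$$H^q(X,V_i^p)^*=H^{n-q}(X,V_i^{n-p}),$$
*and its restriction to $H_0$ is the usual Poincaré pairing.*

**Previous work.** The existence of a canonical form with these properties is Theorem 1.1 of Malikov and Schechtman [MS]. Theirs is the only proof for general $X$ that I know. They also give a separate argument for $\mathbb P^1$.

The difficulty is that $V$ is not an $\mathcal O_X$-module. The proof in [MS] has four stages:

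1. define a dual sheaf using Saito's induced $D$-modules;
2. apply the duality theorem for $D$-modules;
3. make the dual sheaf a $V$-module;
4. identify it with $V$ by proving an equivalence between restricted $V$-modules and $\mathcal D_\Omega$-modules.

**What is new.** The new ingredients are formula (1) and the positivity argument for its nondegeneracy. They remove all four stages above: we construct no dual sheaf and use no $D$-modules or module categories. The proof of the theorem uses only the definition of $V$, the skew-symmetry identity and Serre duality for vector bundles. It does not need the Virasoro element or the coordinate change formulas, and it applies equally to compact complex manifolds.

Filtering $V_i$ by vector bundles goes back to [MSV]. The filtration below is a variant of Song's [So, §2], in which we count fermions as well as bosons. Positive definite Fock space products also appear in [So, §3], where they are used to study unitarity.

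Remark 1.2 of [MS] adds that the form constructed there is contravariant. In §4 we deduce this from the theorem, using Li's general description of invariant forms. No result of [MS] is used.

## 2. The definition of $V$ in a chart

We recall the local definition from [MSV, §§1.4–1.6, 3.1–3.5]. Let $U$ be an affine open set with étale coordinates $x^1,\dots,x^n$. List $x^1,\dots,x^n,dx^1,\dots,dx^n$ as $\gamma^1,\dots,\gamma^{2n}$. Each $\gamma^\alpha$ has a conjugate $\beta^\alpha$ of the same parity, and their fields are
$$\gamma^\alpha(z)=\sum_k\gamma^\alpha_kz^{-k},\qquad \beta^\alpha(z)=\sum_k\beta^\alpha_kz^{-k-1}.$$
We have $[\beta_k^\alpha,\gamma^\alpha_{-k}]=1$, and all other pairs of modes supercommute.

**States.** We have $V|_U=S\otimes_{\mathbb C}\Omega|_U$, where $S$ is the free supercommutative algebra on the *variables*
$$y_k^\alpha=k!\,\gamma^\alpha_{-k},\qquad \xi_k^\alpha=(k-1)!\,\beta^\alpha_{-k}\qquad(k\ge1).$$
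Both have weight $k$. The fermion number is $1$ for odd $y$, $-1$ for odd $\xi$, and $0$ for even variables. The mode $\gamma_0^\alpha$ is multiplication by $\gamma^\alpha$, and for $l\ge1$
$$\beta_0^\alpha=\frac{\partial}{\partial\gamma^\alpha},\qquad
\beta_l^\alpha=l!\,\frac{\partial}{\partial y_l^\alpha},\qquad
\gamma_l^\alpha=-(-1)^{|\gamma^\alpha|}(l-1)!\,\frac{\partial}{\partial\xi_l^\alpha}.\tag{2}$$

**Fields.** The field $Y(\omega,z)=\sum_k\omega_kz^{-k}$ of a form $\omega$ is obtained by substituting $\gamma(z)$ for $\gamma$ and expanding by Taylor's formula around $\gamma_0$. Thus
$$\omega_k=\delta_{k,0}\,\omega+\sum\theta\,\gamma_{k_1}^{\alpha_1}\cdots\gamma_{k_s}^{\alpha_s}.\tag{3}$$
The sum is locally finite. In each term $\theta$ is a form, $s\ge1$, all $k_j\neq0$, and $\sum k_j=k$.

The fields of the variables are $y^\alpha_k(z)=\partial_z^k\gamma^\alpha(z)$ and $\xi^\alpha_k(z)=\partial_z^{k-1}\beta^\alpha(z)$. All other fields are given by normal ordering. For a variable $t$,
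$$Y(tu,z)=t(z)_+Y(u,z)+(-1)^{|t||u|}\,Y(u,z)\,t(z)_-,\tag{4}$$
where $t(z)_+$ and $t(z)_-$ collect the nonnegative and the negative powers of $z$.

## 3. Proof of the theorem

### Step 1. A symmetric pairing of sheaves

Let $B(u,v)\in\Omega$ be the weight-zero component of $Y(u,z)v$, evaluated at $z=1$. Thus
$$B(u,v)=u_{(i+j-1)}v\qquad(u\in V_i,\ v\in V_j).$$
This is a globally defined $\mathbb C$-bilinear map of sheaves. On $V_0\times V_0$ it is the wedge product.

Skew-symmetry [K, §4.2] says that $Y(u,z)v=(-1)^{|u||v|}e^{zT}Y(v,-z)u$, where $T$ is the translation operator. Since $T$ raises weight and there are no negative weights, $e^{zT}$ does not affect the weight-zero component. Hence
$$B(u,v)=(-1)^{|u||v|}B(v,u)\qquad(u,v\in V_i).\tag{5}$$

The pairing $B$ is not $\mathcal O$-bilinear, even in a chart. For example, take $n=1$, $y=y^1_1$, $\xi=\xi^1_1$ and functions $f,g$. Then
$$B(yf,yg)=0,\qquad B(yf,\xi g)=B(\xi f,yg)=fg,\qquad B(\xi f,\xi g)=-f'g'.$$
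We shall show that $B$ always has this triangular shape.

### Step 2. The filtration

Define the *excess* $e(P)$ of a monomial $P\in S$ to be its number of factors $y$ minus its number of factors $\xi$. In a chart, let $F^m$ be the span of the sections $P\omega$ with $e(P)\ge m$.

**Lemma 1.** *The filtration $F$ is independent of the coordinates. The operators $f_0$, for $f\in\mathcal O_X$, make $F^m/F^{m+1}$ an $\mathcal O_X$-module. In every chart the action is $f\cdot P\omega=P\,(f\omega)$.*

*Proof.* By (2) and (3), an operator $\omega_k$ with $k>0$ lowers the degree in the variables $\xi$. Up to scalars, all the derivatives $\partial/\partial\xi_l^\alpha$ are among these operators. So the space $K^r$ of sections of degree at most $r$ in the $\xi$'s is the common kernel of all products of $r+1$ such operators. In particular, $K^r$ does not depend on the coordinates.

Each $\gamma_k^\alpha$ with $k\ne0$ raises excess by one. By (3), $\omega_kF^m\subset F^{m+1}$ for $k\ne0$. Since $K^r\subset F^{-r}$, the space $F^m$ contains all sections
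$$\omega^1_{k_1}\cdots\omega^s_{k_s}v,\qquad \omega^j\in\Omega,\quad k_j<0,\quad v\in K^r,\quad s-r\ge m.$$
These sections span $F^m$, as one sees by taking the $\omega^j$ among the $\gamma^\alpha$. This description involves no coordinates.

Finally, (3) shows that $f_0$ differs from multiplication by $f$ by terms that raise excess. ∎

### Step 3. The leading term of $B$

Put a symmetric bilinear form $h$ on the real span of the variables by setting
$$h(y_k^\alpha,y_l^\alpha)=h(\xi_k^\alpha,\xi_l^\alpha)=(k+l-1)!$$
and making all other pairs orthogonal. It is positive definite, because
$$\sum_{k,l\ge1}c_kc_l\,(k+l-1)!=\int_0^\infty\Big(\sum_{k\ge1}c_ks^k\Big)^2e^{-s}\,\frac{ds}{s}.$$

Extend $h$ to the usual Fock inner product on the real form of $S$. It is given by permanents on the symmetric algebra of the even variables, and by determinants on the exterior algebra of the odd ones. This inner product is positive definite, and monomials of different excess are orthogonal. The adjoint of left multiplication by a variable $t$ is the superderivation that sends each variable $t'$ to $h(t,t')$.

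Let $P\mapsto P^*$ be the algebra automorphism of $S$ that exchanges $y_k^\alpha$ and $\xi_k^\alpha$. It preserves weight and reverses excess.

**Lemma 2.** *Let $P,Q$ be monomials with $e(P)+e(Q)\ge0$, and let $\omega,\omega'$ be homogeneous forms. Then*
$$B(P\omega,Q\omega')=\pm\,h(P^*,Q)\;\omega\wedge\omega',$$
*where the sign depends only on $P$ and $|\omega|$. In particular, $B(P\omega,Q\omega')=0$ if $e(P)+e(Q)>0$.*

*Proof.* For a variable $t$, every coefficient of $t(z)_+$ strictly raises weight. So the first term of (4) contributes nothing to $B$, and
$$B(tu,v)=(-1)^{|t||u|}B\big(u,\ t(1)_-v\big).\tag{6}$$
Differentiating $\gamma^\alpha(z)$ and $\beta^\alpha(z)$ and using (2) gives
$$\begin{aligned}
y_k^\alpha(1)_-&=(-1)^{k-1+|\gamma^\alpha|}\sum_{l\ge1}(k+l-1)!\,\frac{\partial}{\partial\xi_l^\alpha},\\
\xi_k^\alpha(1)_-&=(-1)^{k-1}\Big(\sum_{l\ge1}(k+l-1)!\,\frac{\partial}{\partial y_l^\alpha}+(k-1)!\,\beta_0^\alpha\Big).
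\end{aligned}\tag{7}$$
In the formula for $t(1)_-$, the sum over $l$ is the adjoint $D_t$ of multiplication by $t^*$. It changes excess by $e(t)$. The extra term $\beta_0^\alpha$ changes excess by $0$, which is greater than $e(\xi_k^\alpha)=-1$.

Write $P=t_1\cdots t_r$ and apply (6) $r$ times. We obtain
$$B(P\omega,Q\omega')=\pm B(\omega,\ R\omega'+w),\qquad R=D_{t_r}\cdots D_{t_1}Q,$$
where $R$ has excess $e(P)+e(Q)\ge0$ and $w\in F^1$.

Every monomial of nonnegative excess other than $1$ has a factor $y$. Also $B(\omega,yv)=0$ for all $v$, because $y$ supercommutes with $Y(\omega,z)$ by (3) and raises weight. So only the constant term of $R$ contributes. By adjointness, this term is
$$h(1,D_{t_r}\cdots D_{t_1}Q)=h(t_1^*\cdots t_r^*,Q)=h(P^*,Q).\qquad∎$$

### Step 4. Serre duality

Fix $i$. From now on $F$ denotes the induced filtration of $V_i$, so $F^{-i}=V_i$ and $F^{i+1}=0$. By Lemma 1, each $G^m=F^m/F^{m+1}$ is a vector bundle. It has the local basis $P\,dx^I$, where $P$ runs over the monomials of weight $i$ and excess $m$.

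Let $b:V_i\times V_i\to\Omega^n$ be the top-degree component of $B$. By Lemma 2, $b(F^m,F^{1-m})=0$ for all $m$, and $b$ induces $\mathcal O_X$-bilinear pairings
$$G^m\times G^{-m}\longrightarrow\Omega^n.$$

These pairings are perfect. Up to the signs of its rows, the local matrix is the tensor product of $\big(h(P^*,Q)\big)$ with the matrix of the wedge pairing $\Omega\times\Omega\to\Omega^n$. The wedge pairing is perfect. The first matrix is invertible because the $P^*$ and the $Q$ are two bases of one real vector space, on which $h$ is positive definite.

By Serre duality, cup product followed by $\int$ therefore gives isomorphisms
$$H^q(X,G^m)\cong H^{n-q}(X,G^{-m})^*.$$

Now $b$ pairs the two exact sequences
$$\begin{array}{ccccccccc}
0&\to&F^{m+1}&\to&F^m&\to&G^m&\to&0,\\
0&\leftarrow&V_i/F^{-m}&\leftarrow&V_i/F^{1-m}&\leftarrow&G^{-m}&\leftarrow&0
\end{array}$$
term by term. Cup product followed by $\int$ maps the long exact sequence of the first to the dual of the long exact sequence of the second. The squares commute up to sign by the Leibniz rule for cup products, which holds for arbitrary sheaves of vector spaces.

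By the five lemma and descending induction on $m$, starting from the trivial case $m=i+1$, the maps
$$H^q(X,F^m)\longrightarrow H^{n-q}(X,V_i/F^{1-m})^*$$
are isomorphisms of finite-dimensional spaces for all $q$. At $m=-i$ this says that
$$H^q(X,V_i)\times H^{n-q}(X,V_i)\longrightarrow\mathbb C$$
is perfect.

Since $B$ adds fermion numbers, this pairing is the direct sum of pairings between $H^q(X,V_i^p)$ and $H^{n-q}(X,V_i^{n-p})$. Each of these is therefore perfect, and with its Koszul sign it is the form (1). Supersymmetry follows from (5) and the graded commutativity of the cup product. For $i=0$, $B$ is the wedge product, so (1) is the Poincaré pairing. This proves the theorem. ∎

## 4. The contravariant form

For $a$ of weight $i$, the standard anti-involution on modes [FHL, §5.2] is
$$\eta(a_{(m)})=(-1)^i\sum_{k\ge0}\frac1{k!}\,(L_1^ka)_{(2i-m-k-2)}.$$
A bilinear form is *contravariant* if $\langle a_{(m)}u,v\rangle=(-1)^{|a||u|}\langle u,\eta(a_{(m)})v\rangle$ for all $a,u,v$ and $m$.

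We use the following general result of Li [Li, Theorem 3.1], in the version for superalgebras given in [Sch, §2.3] and [vER, Proposition 4.9]. It makes no assertion about nondegeneracy.

> Let $A=\bigoplus_{i\in\mathbb Z_{\ge0}}A_i$ be a conformal vertex superalgebra. Every contravariant form on $A$ is supersymmetric and makes different weights orthogonal. For each functional $\lambda$ on $A_0$ that vanishes on $L_1A_1$, there is a unique contravariant form with $\langle\mathbf 1,\cdot\rangle=\lambda$ on $A_0$. For $u,v$ of equal weight it is $\langle u,v\rangle=\lambda(\eta(u_{(-1)})v)$.

**Corollary.** *There is a unique contravariant form on $H$ that extends the Poincaré pairing on $H_0$, namely*
$$\langle u,v\rangle=\int\eta(u_{(-1)})\,v.\tag{8}$$
*It has all the properties listed in the theorem.*

By uniqueness, (8) is the form of [MS, Theorem 1.1 and Remark 1.2].

*Proof.* We first show that $\int$ vanishes on $L_1H_1$. Only the component $H^n(X,V_1^n)$ matters. In a chart, a section of $V_1^n$ has the form
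$$v=\sum_{j=1}^n\xi_1^j\theta^j+\sum_{\alpha=1}^{2n}y_1^\alpha\rho^\alpha,\qquad\theta^j\in\Omega^n,\quad\rho^\alpha\in\Omega.$$
No odd $\xi$ occurs, since its coefficient would be an $(n+1)$-form.

Put $\sigma(v)=\sum_j\iota_{\partial_j}\theta^j$, where $\partial_j=\partial/\partial x^j$. By (6) and (7), every function $f$ satisfies
$$df\wedge\sigma(v)=\sum_j(\partial_jf)\,\theta^j=B(v,f).$$
This identity determines $\sigma(v)$, so $\sigma:V_1^n\to\Omega^{n-1}$ is globally defined.

The fields $\beta^\alpha$ and $\gamma^\alpha$ are primary of weights $1$ and $0$. Hence $[L_1,\xi_1^\alpha]=\beta_0^\alpha$ and $[L_1,y_1^\alpha]=0$, and so
$$L_1v=\sum_j\partial_j\theta^j=d\sigma(v).$$
By Stokes' theorem, $\int$ vanishes on $d\,H^n(X,\Omega^{n-1})$. It therefore vanishes on $L_1H_1$.

Li's theorem now shows that (8) is the unique contravariant form with $\langle\mathbf 1,\cdot\rangle=\int$, that it is supersymmetric, and that different weights are orthogonal. By (8), it is the Poincaré pairing on $H_0$, and it pairs $H^q(X,V_i^p)$ only with $H^{n-q}(X,V_i^{n-p})$.

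Finally, suppose that a homogeneous $v\in H_i$ lies in its radical. For every homogeneous $u\in H_i$,
$$(u,v)=\langle u_{(2i-1)}v,\mathbf 1\rangle=\pm\langle v,\eta(u_{(2i-1)})\mathbf 1\rangle=0.$$
So $v=0$ by the theorem. ∎
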